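\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tors}{\operatorname{Tors}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Edges of Reflexive Polytopes and Torsion]{Edges of Reflexive Polytopes and Torsion for\\ Mirror Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a computer search through all $4$-dimensional reflexive polytopes, Batyrev and Kreuzer showed that mirror symmetry for toric Calabi-Yau hypersurfaces interchanges the torsion in $H^2$ and in $H^3$, and that torsion occurs for exactly 32 polytopes. We prove both statements by hand, without the classification of reflexive polytopes. The mirror isomorphism is the exterior product with a vertex. The 16 non-simply connected families are indexed by rooted forests.
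\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ and $N$ be dual lattices of rank $4$, and let $\Delta\subset M_\R$, $\Delta^*\subset N_\R$ be dual reflexive polytopes. Batyrev's construction \cite{B1} attaches to $\Delta$ a family of smooth Calabi-Yau $3$-folds $X$, which compactify hypersurfaces with Newton polytope $\Delta$. The mirror $3$-folds $X^*$ are attached to $\Delta^*$. As usual, families are counted by isomorphism classes of polytopes. Writing $G^*=\Hom(G,\Q/\Z)$, we put
\[ A(X):=\Tors H^2(X,\Z)\cong(\Tors H_1(X,\Z))^*, \]
\[ B(X):=\Tors H^3(X,\Z)\cong(\Tors H_2(X,\Z))^*. \]
The second group is the Brauer group of $X$. By Poincar\'e duality, the only other torsion in $H^*(X,\Z)$ is $B(X)^*$ in degree $4$ and $A(X)^*$ in degree $5$.

The theorem of Batyrev and Kreuzer \cite{BK} has two parts. First, for every $\Delta$ one has
\begin{equation}\label{mirror}
A(X)\cong B(X^*),\qquad B(X)\cong A(X^*).
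\end{equation}
Second, torsion occurs in exactly 32 families. Sixteen of them have $\pi_1(X)\cong\Z/p\Z$ with $p\in\{2,3,5\}$ and $B(X)=0$. The other sixteen are their mirrors, which are simply connected and have Brauer group $\Z/p\Z$.

The proof in \cite{BK} expresses $A(X)$ and $B(X)$ through sublattices of $N$ and evaluates these expressions by computer on the 473\,800\,776 polytopes of the Kreuzer--Skarke list \cite{KS}, which is itself the result of a computer classification. The authors ask for an explanation of (\ref{mirror}). Doran and Morgan \cite{DM} computed the integral homology of $X$ by topological methods. Haase and Nill \cite{HN} studied the sublattices in question, and they report that Morgan had also listed the 16 polytopes. Matessi and Renaudineau \cite{MR} proved a mirror theorem for tropical homology. The isomorphisms (\ref{mirror}) are discussed in \cite{Tr,CMM} in connection with $K$-theory; as explained in \cite{CMM}, they fail for some mirror pairs outside the toric class. We know of no earlier proof of either part of the theorem that avoids the classification.

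The purpose of this paper is to give such a proof for both parts. Everything is read off from the sublattice $E\subset M$ generated by the primitive vectors parallel to the edges of $\Delta$. If $u$ is a vertex of $\Delta$, we show that
\[ \Tors H_2(X^*,\Z)\;\cong\;\Lambda^2\bigl(M/(E+\Z u)\bigr)
\;\xrightarrow[\ \cong\ ]{u\wedge}\;\Lambda^3(M/E)\;\cong\;\pi_1(X). \]
This gives (\ref{mirror}), and its proof is complete at the end of Section \ref{s-mirror}. If a prime $p$ divides the order of these groups, then all edges of $\Delta$ are parallel modulo $p$. In Sections \ref{s-tower} and \ref{s-list} we deduce that $\Delta$ is assembled from $k$ simplices of dimension $p-1$ along a rooted forest. The equation $k(p-1)=4$ explains the primes $5,3,2$, and the numbers of forests are $1,2,13$.

Apart from standard toric geometry and topology, we quote two classical results: the Lefschetz theorem for hypersurfaces in a torus (Theorem \ref{oka}) and Brion's identities (Theorem \ref{brion}). No result of \cite{BK} or \cite{KS} is used.

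\section{The fundamental group and the Brauer group\\ of toric hypersurfaces}\label{s-top}

In this section $M$ has arbitrary rank $d$, and $\Delta\subset M_\R$ is any $d$-dimensional lattice polytope. Homology has integer coefficients. The torus $\T=N\otimes\C^*$ has $\pi_1(\T)=N$ and $H_2(\T)=\Lambda^2N$. For a face $\theta\subset\Delta$, let $N_\theta\subset N$ consist of the linear functions that are constant on $\theta$. It is a direct summand of rank $d-\dim\theta$. We set
\[ N^{(k)}:=\sum_{\dim\theta=k}N_\theta. \]
For $k<d$ this sublattice contains the facet normals, so it has finite index.

Let $W\subset\T$ be the zero set of a Laurent polynomial with Newton polytope $\Delta$. The terms lying on a face $\theta$ define a hypersurface $W_\theta\subset(N/N_\theta)\otimes\C^*$. We assume that $W$ is \emph{nondegenerate}, i.e., that all $W_\theta$ are smooth and reduced. We recall the Lefschetz theorem in the form due to Oka \cite{O1}.

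\begin{theorem}\label{oka}
For $d\ge2$ the pair $(\T,W)$ is $(d-1)$-connected. Thus the maps $\pi_i(W)\to\pi_i(\T)$ and $H_i(W)\to H_i(\T)$ are isomorphisms for $i\le d-2$ and are onto for $i=d-1$.
\end{theorem}

Choose a subdivision $\Sigma$ of the normal fan of $\Delta$ that divides the normal cone of each face of positive dimension into unimodular cones. Let $X$ be the closure of $W$ in the toric variety of $\Sigma$. The following facts are standard \cite{DK,B1}. The variety $X$ is smooth and compact, and it meets torus orbits transversally. Let $v$ be the primitive generator of a ray of $\Sigma$, let $O_v=(N/\Z v)\otimes\C^*$ be its orbit, and let $\theta(v)$ be the face of $\Delta$ on which $v$ is minimal. Then $Z_v:=X\cap O_v$ is the preimage of $W_{\theta(v)}$ in $O_v$, so that
\begin{equation}\label{stratum}
Z_v\cong W_{\theta(v)}\times\bigl((N_{\theta(v)}/\Z v)\otimes\C^*\bigr).
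\end{equation}
It is empty exactly when $\theta(v)$ is a vertex. By unimodularity, for $k\ge1$ the vectors $v$ with $\dim\theta(v)\ge k$ generate $N^{(k)}$.

\begin{theorem}\label{top}
For $d\ge4$ one has
\[ \pi_1(X)\cong N/N^{(1)},\qquad \Tors H_2(X)\cong\Lambda^2(N/N^{(2)}). \]
\end{theorem}

\begin{proof}
The complement of $U:=W\cup\bigcup_vZ_v$ in $X$ has real codimension at least $4$, so $U$ and $X$ have the same $\pi_1$ and $H_2$. The $Z_v$ are disjoint smooth divisors in $U$. Hence $\pi_1(U)$ is the quotient of $\pi_1(W)=N$ by the small loops around their components. By transversality, such a loop around $Z_v$ has class $v$. This proves the first formula.

By the Thom isomorphism, the homology sequence of $(U,W)$ reads
\[ \bigoplus_vH_1(Z_v)\xrightarrow{\ \tau\ }H_2(W)=\Lambda^2N\longrightarrow H_2(U)\longrightarrow\bigoplus_vH_0(Z_v). \]
Here $\tau$ sends a loop $\gamma$ to the boundary of a tube around it. By transversality, its class can be computed in $\T\cup O_v\cong\C\times O_v$, where it equals $\pm v\wedge[\gamma]$ with $[\gamma]\in H_1(O_v)=N/\Z v$.

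If $\dim\theta(v)\ge2$, then $H_1(Z_v)\to N/\Z v$ is onto by (\ref{stratum}) and Theorem \ref{oka}. Together these $v$ contribute $N^{(2)}\wedge N$ to the image of $\tau$. If $\theta=\theta(v)$ is an edge, then $W_\theta$ is finite and $v$ contributes $v\wedge N_\theta$. For a $2$-face $\theta'\supset\theta$ we have $N_\theta/N_{\theta'}\cong\Z$, whence
\[ v\wedge N_\theta\subset\Lambda^2N_\theta=N_{\theta'}\wedge N_\theta\subset N^{(2)}\wedge N. \]
So the cokernel of $\tau$ is the finite group $\Lambda^2N/(N^{(2)}\wedge N)=\Lambda^2(N/N^{(2)})$. The last term of the sequence is free, and the second formula follows.
\end{proof}

Now let $\Delta$ be reflexive and $d=4$. The Calabi-Yau $3$-fold $X$ is obtained from the fan over a coherent triangulation of $\partial\Delta^*$ that uses all lattice points \cite{B1}. Its cones of dimension $\le3$ are unimodular, because empty lattice triangles are unimodular and the facets of $\Delta^*$ have lattice distance $1$ from the origin. So we obtain:

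\begin{coro}\label{cy}
For every reflexive $4$-polytope $\Delta$,
\[ A(X)^*\cong\pi_1(X)\cong N/N^{(1)},\qquad B(X)^*\cong\Lambda^2(N/N^{(2)}). \]
\end{coro}

\begin{rem}
These are the formulas of \cite[Theorems 1.6 and 3.8]{BK}. The first goes back to Oka \cite[Chapter V]{O2}, and our argument for it is the usual one. For the second, the division of the rays into two kinds follows \cite{BK}, but one homology sequence replaces the \'etale cohomology, the Brauer groups of toric varieties and the Hodge theory used there.
\end{rem}

\section{The mirror isomorphism}\label{s-mirror}

An \emph{edge vector} of a polytope is a primitive lattice vector parallel to one of its edges. Let $\Delta$ be a reflexive $4$-polytope, let $E\subset M$ be generated by its edge vectors, and let $M^{(2)}\subset M$ be the lattice of Section \ref{s-top} for the polytope $\Delta^*$.

We need one fact from linear algebra. If $H$ has finite index in a lattice $F$ of rank $r$, then $\Lambda^r(F/H)=\Lambda^rF/(H\wedge\Lambda^{r-1}F)$ is cyclic, and its order is the greatest common divisor of all coordinates of all elements of $H$. Thus
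\begin{equation}\label{gcd}
n\ \text{ divides }\ |\Lambda^r(F/H)|\quad\Longleftrightarrow\quad H\subset nF.
\end{equation}

\begin{theorem}\label{dual}
For any vertex $u$ of $\Delta$ one has $M^{(2)}=E+\Z u$, and there are isomorphisms of cyclic groups
\[ \Lambda^2(M/M^{(2)})\xrightarrow{\ u\wedge\ }\Lambda^3(M/E)\longrightarrow N/N^{(1)}. \]
The first does not depend on $u$, and the second depends only on an orientation of $M$.
\end{theorem}

\begin{proof}
Let $\theta$ be an edge with edge vector $e$ and endpoint $u$. An orientation identifies $\Lambda^3M$ with $N$ and $e\wedge\Lambda^2M$ with $e^\perp=N_\theta$. Summing over the edges gives the second isomorphism.

If $v$ is the vertex of $\Delta^*$ dual to a facet containing $\theta$, then
\[ \la u,v\ra=-1,\qquad\la e,v\ra=0. \]
Hence $u,e$ is a basis of the lattice of all points of $M$ in the linear span of $\theta$. This is the lattice of linear functions constant on the dual $2$-face of $\Delta^*$. All vertices of $\Delta$ are congruent modulo $E$, so $M^{(2)}=E+\Z u$, and the map $u\wedge$ is well defined and independent of $u$. It is onto, since $e,u$ extends to a basis of $M$.

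Let $n$ be the order of $\Lambda^2(M/M^{(2)})$. By (\ref{gcd}) for $F=M/(\Z u+\Z e)$, every edge vector $e'$ satisfies
\[ e'\equiv\alpha u+\beta e\pmod{nM} \]
for some integers $\alpha,\beta$. If $e'$ comes from an edge of the facet dual to $v$, then pairing with $v$ gives $n\mid\alpha$, so $e'\in\Z e+nM$. As $\theta$ and $v$ were arbitrary, the group $\Z e+nM$ is the same for all edges of any one facet. Adjacent facets share an edge, so it is the same for all edges of $\Delta$. Therefore $E\subset\Z e+nM$. By (\ref{gcd}) for $F=M/\Z e$, the order of $\Lambda^3(M/E)$ is divisible by $n$. So the surjection $u\wedge$ is bijective.
\end{proof}

Applying Corollary \ref{cy} and Theorem \ref{dual} to $\Delta$ and to $\Delta^*$, we get the first part of the theorem of Batyrev and Kreuzer.

\begin{coro}\label{main1}
For every reflexive $4$-polytope, $A(X)\cong B(X^*)$ and $B(X)\cong A(X^*)$. These groups are cyclic, and the isomorphisms are canonical up to sign.
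\end{coro}

\section{The polytopes of towers}\label{s-tower}

Fix a prime $p$ and put $\zeta=e^{2\pi i/p}$. The dual of a lattice $L$ is denoted by $L^\vee$, and the relative interior of a polytope $\theta$ by $\theta^\circ$. We first recall Brion's identities \cite{Br} (see also \cite{I} and \cite[\S13.2]{CLS}).

\begin{theorem}\label{brion}
Let $\theta\subset L_\R$ be a lattice polytope. For a vertex $w$, let $C_w$ be the cone generated by $\theta-w$. Then $\sum_{m\in C_w\cap L}t^m$ represents a rational function $\sigma_w(t)$ with denominator $\prod_e(1-t^e)$, where $e$ runs over the primitive generators of the rays of $C_w$, and
\[ \sum_wt^w\sigma_w(t)=\sum_{m\in\theta\cap L}t^m,\qquad\sum_w\sigma_w(t)=1. \]
\end{theorem}

\begin{coro}\label{count}
If a homomorphism $g:L\to\F_p$ vanishes on all vertices of $\theta$ and on none of its edge vectors, then
\[ \sum_{m\in\theta^\circ\cap L}\zeta^{g(m)}=(-1)^{\dim\theta}. \]
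\end{coro}

\begin{proof}
We may substitute $t^m=\zeta^{g(m)}$, as no denominator vanishes. This gives $\sum_{m\in\theta\cap L}\zeta^{g(m)}=1$. By Euler's relation, the sum of $(-1)^{\dim\theta'}$ over all nonempty faces $\theta'\subseteq\theta$ is also $1$. The claim follows by induction on $\dim\theta$.
\end{proof}

A \emph{$p$-tower} $T$ is a finite set $S$, divided into \emph{blocks} $S_1,\dots,S_k$ of $p$ elements each, in which every block $S_i$ is \emph{attached} to an element
\[ c_i\in\{0\}\sqcup S_1\sqcup\dots\sqcup S_{i-1}. \]
The numbering of the blocks is not part of the structure, so $T$ is a rooted forest of blocks. An element of $S$ is a \emph{parent} if some block is attached to it, and a \emph{leaf} otherwise. With the convention $x_0=0$, we define
\[ L_T:=\Bigl\{x\in\Z^S:\sum_{a\in S_i}x_a=p\,x_{c_i}\ \text{ for all }i\Bigr\}, \]
\[ \Delta_T:=\{x\in L_T\otimes\R:\ x_a\ge-1\ \text{ for all }a\in S\}. \]
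We regard $a\in S$ as the element $x\mapsto x_a$ of $L_T^\vee$. Removing one element from each block leaves a basis of $L_T^\vee$, so the rank is $k(p-1)$.

\begin{theorem}\label{tower}
The set $\Delta_T$ is a polytope with the following properties.
\begin{enumerate}
\item[(i)] The coordinates $x_a$ of each vertex are integers congruent to $-1$ modulo $p$.
\item[(ii)] Each edge vector $e$ has a \emph{type} $(a,b)$: there are $a,b$ in one block such that $e_a=1$, $e_b=-1$, and all other coordinates are divisible by $p$. Every pair $a\ne b$ in a block occurs as a type. The edge vectors generate $L_T$.
\item[(iii)] The lattice points of the dual polytope $\Delta_T^*$ in $L_T^\vee$ are $0$ and the elements of $S$.
\item[(iv)] The pair $(L_T,\Delta_T)$ determines the $p$-tower $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the coordinates $y_a=x_a+1$, with $y_0=1$, the set $\Delta_T$ is given by
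\[ y_a\ge0,\qquad\sum_{a\in S_i}y_a=p\,y_{c_i}. \]
Its points are obtained by distributing the amount $p\,y_{c_i}$ over $S_i$ for $i=1,\dots,k$ in turn. In particular it is bounded. A point with $r_i$ positive coordinates $y_a$ in $S_i$ is interior to a face of dimension $\sum_i\max(r_i-1,0)$. So the vertices are obtained by choosing one element $s_i$ in each block and giving it the whole amount, $y_{s_i}=p\,y_{c_i}$. This proves (i).

Along an edge, the amount of one block $S_i$ is shared by two elements $a,b$, and each other block $S_j$ uses at most one element $s_j$. The direction vector $e$ with $e_a=1$ thus vanishes on $S_1,\dots,S_{i-1}$, has $e_b=-1$ and $e_{s_j}=p\,e_{c_j}$ for $j>i$, and is zero elsewhere. Every pair $a,b$ occurs, because the choices in the earlier blocks can be made so that $y_{c_i}>0$. The coordinates of any $x\in L_T$ add up to $0$ on the first block where they do not all vanish. So $x$ can be reduced to $0$, block by block, by subtracting edge vectors. This proves (ii).

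Using the relations $\sum_{a\in S_i}a=p\,c_i$ for $i=k,\dots,1$, write a given $v\in L_T^\vee$ as $\sum_a\lambda_aa$ with integers $\lambda_a\ge0$, such that each block contains an $s_i$ with $\lambda_{s_i}=0$. At the vertex defined by these $s_i$, the function $v$ equals $-\sum_a\lambda_a$. So $v\in\Delta_T^*$ forces $\sum_a\lambda_a\le1$. The converse inclusion in (iii) is clear.

Evaluation on edge vectors shows that the elements of $S$ are distinct and nonzero in $L_T^\vee$, and that a subset of $S$ with sum in $pL_T^\vee$ is a union of blocks. So (iii) recovers $S$, the blocks are the minimal nonempty subsets with sum in $pL_T^\vee$, and $c_i$ is the average of $S_i$. This proves (iv).
\end{proof}

Our main result in this section is a converse.

\begin{theorem}\label{char}
Let $L$ be a lattice and $V\subset L^\vee$ a finite set such that
\[ \Delta=\{x\in L_\R:\la x,v\ra\ge-1\ \text{ for all }v\in V\} \]
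is bounded. Assume that
\begin{enumerate}
\item[(a)] the differences of vertices of $\Delta$ lie in $pL$;
\item[(b)] the edge vectors of $\Delta$ generate $L$;
\item[(c)] some homomorphism $g:L\to\F_p$ vanishes on no edge vector.
\end{enumerate}
Then $(L,\Delta)\cong(L_T,\Delta_T)$ for a $p$-tower $T$ all of whose leaves belong to $V$.
\end{theorem}

\begin{proof}
We use induction on the rank $d$ of $L$. For $d=0$ take the empty tower. Let $d>0$, and discard redundant inequalities, so that the elements of $V$ correspond to the facets.

\smallskip\noindent
\emph{Step 1: every facet has interior lattice points.}
Fix a vertex $u$. Corollary \ref{count}, applied to the faces of $\Delta-u$, gives
\begin{equation}\label{faces}
\sum_{m\in\theta^\circ\cap(u+L)}\zeta^{g(m-u)}=(-1)^{\dim\theta}
\end{equation}
for each face $\theta$ of $\Delta$. Every $v\in V$ equals $-1$ at some vertex, so it is integral on $u+L$. A point of $\Delta^\circ\cap(u+L)$ is therefore nonnegative on $V$, and it must be $0$ because $\Delta$ is bounded. Thus (\ref{faces}) for $\theta=\Delta$ shows that $u\in L$ and $\zeta^{g(-u)}=(-1)^d$. For a facet $\theta$, equation (\ref{faces}) now becomes
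\[ 1+\sum_{m\in\theta^\circ\cap L}\zeta^{g(m)}=0. \]
A vanishing sum of $p$-th roots of unity contains all of them equally often. Hence $g$ takes every nonzero value on $\theta^\circ\cap L$.

\smallskip\noindent
\emph{Step 2: the last block.}
As $\Delta$ is bounded, there is a relation $\sum_{v\in V}\lambda_vv=0$ with all $\lambda_v>0$. Choose $a_0\in V$ with the smallest coefficient. For $j=1,\dots,p-1$, choose an interior lattice point $m_j$ of the facet of $a_0$ with $g(m_j)=j$. Then
\[ \lambda_{a_0}=\sum_{v\ne a_0}\lambda_v\la m_j,v\ra,\qquad\la m_j,v\ra\in\Z_{\ge0}\ \text{ for }v\ne a_0. \]
By minimality, $m_j$ has the value $-1$ on $a_0$, the value $1$ on one element $a_j\in V$, and the value $0$ on the rest of $V$. The $a_j$ are distinct, since the $m_j$ are distinct and $V$ spans $L^\vee_\R$. Put
\[ S':=\{a_0,\dots,a_{p-1}\},\quad c:=\frac1p\sum_{a\in S'}a,\quad K:=\sum_j\Z m_j,\quad\bar L:=L/K. \]
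The elements of $\bar V:=(V\setminus S')\cup\{c\}$ vanish on $K$, while $(a_1,\dots,a_{p-1})$ maps $K$ isomorphically onto $\Z^{p-1}$. So $\bar L$ is a lattice, and with $x_a=\la x,a\ra$ we can identify
\begin{equation}\label{ext}
L=\Bigl\{(\bar x,(x_a))\in\bar L\oplus\Z^{S'}:\ \sum_{a\in S'}x_a=p\la\bar x,c\ra\Bigr\}.
\end{equation}
The image $\bar\Delta\subset\bar L_\R$ of $\Delta$ is given by $\la\bar x,v\ra\ge-1$ for $v\in\bar V$. The polytope $\Delta$ is given by $\bar x\in\bar\Delta$ and $x_a\ge-1$ for $a\in S'$.

\smallskip\noindent
\emph{Step 3: the induction.}
For $j=0,\dots,p-1$, let $\Delta_j$ be the face of $\Delta$ on which $x_a=-1$ for all $a\in S'\setminus\{a_j\}$. By (\ref{ext}), the projection maps $\Delta_j$ isomorphically onto $\bar\Delta$, and the sublattice $L_j\subset L$ parallel to $\Delta_j$ isomorphically onto $\bar L$. The fibres of $\Delta\to\bar\Delta$ are simplices whose vertices lie in the faces $\Delta_j$. So an edge of $\Delta$ lies either in a fibre or in some $\Delta_j$, and its edge vector projects either to $0$ or to an edge vector of $\bar\Delta$. Hence $\bar\Delta$ satisfies (b). It inherits (a) and (c) from the face $\Delta_0$.

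It remains to see that $c$ is integral. Let $\bar e$ be an edge vector of $\bar\Delta$, and put $\ell=p\la\bar e,c\ra\in\Z$. The lifts $e_j\in L_j$ of $\bar e$ are edge vectors of $\Delta$, and $e_j=e_0+\ell m_j$ for $j\ge1$. So
\[ g(e_0)+j\ell=g(e_j)\ne0\qquad\text{for }j=0,\dots,p-1, \]
which forces $p\mid\ell$. By (b) for $\bar\Delta$, we get $c\in\bar L^\vee$.

By induction, $(\bar L,\bar\Delta)$ comes from a tower $\bar T$ with leaves in $\bar V$. Since $c\in\bar\Delta^*$, Theorem \ref{tower}(iii) shows that $c$ is $0$ or an element of $\bar T$. Attach the block $S'$ to $c$. By (\ref{ext}), the resulting tower gives $(L,\Delta)$, and its leaves lie in $S'\cup(\bar V\setminus\{c\})\subset V$.
\end{proof}

\begin{rem}
Corollary \ref{count} is a toric form of the holomorphic Lefschetz formula. The points $m_j$ are Demazure roots. Nill \cite{Ni} used such roots to recognize products of projective spaces, and they are also the tool of \cite{HN}. The relations $\sum_{a\in S_i}a=p\,c_i$ define an iterated $\PP^{p-1}$-bundle, as in \cite{B2}. Up to a scaling of coordinates, the $\Delta_T$ are the sequence-form strategy polytopes of game theory \cite{vS}.
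\end{rem}

\section{The list of Calabi-Yau 3-folds with torsion}\label{s-list}

From now on the towers have rank $k(p-1)=4$, so $(p,k)$ is $(5,1)$, $(3,2)$ or $(2,4)$. Choose a map $\nu:S\to\F_p$ that is bijective on each block, and put
\[ g_\nu(x):=\sum_{a\in S}\nu(a)x_a,\qquad M_T:=\ker(g_\nu:L_T\to\F_p). \]
Up to isomorphism, the pair $(M_T,\Delta_T)$ does not depend on $\nu$. Indeed, adding a constant to $\nu$ on a block does not change $g_\nu$, which settles the case $p=2$. For $p>2$ there is at most one parent, and we may assume that $\nu$ vanishes on it. Two such maps $\nu$ differ by an automorphism of $T$.

\begin{theorem}\label{list}
The assignment $T\mapsto(M_T,\Delta_T)$ is a bijection from the isomorphism classes of towers of rank $4$ to the isomorphism classes of reflexive $4$-polytopes with $\pi_1(X)\ne0$. For a $p$-tower one has $\pi_1(X)\cong\Z/p\Z$ and $B(X)=0$.
\end{theorem}

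\begin{proof}
By Theorem \ref{tower}(i), the value of $g_\nu$ at a vertex is $-kp(p-1)/2=-2p=0$ in $\F_p$. So $\Delta_T$ is reflexive with respect to $M_T$. For an edge vector $e\in L_T$ of type $(a,b)$ we have
\begin{equation}\label{type}
g_\nu(e)=\nu(a)-\nu(b).
\end{equation}
This is nonzero, so the edge vectors with respect to $M_T$ are the vectors $pe$. Therefore $E=pL_T$ and $M_T/E\cong\F_p^3$, and Theorem \ref{dual} gives $\pi_1(X)\cong\Z/p\Z$. The pair $(M_T,\Delta_T)$ determines $p$ and $L_T=\frac1pE$, hence it determines $T$ by Theorem \ref{tower}(iv).

Conversely, let $\Delta\subset M_\R$ be reflexive, and let $p$ be a prime dividing the order of $\pi_1(X)\cong\Lambda^3(M/E)$. By (\ref{gcd}), the image of $E$ in $M/pM$ is a line, and every edge vector spans this line. Define
\[ L:=\tfrac1pE,\qquad g:L\to(E+pM)/pM\cong\F_p,\quad x\mapsto px. \]
Then $\ker g=L\cap M$. The edge vectors for $L$ are those for $M$ divided by $p$, so conditions (a), (b), (c) of Theorem \ref{char} hold. A vertex of $\Delta^*$ vanishes on some edge vector, so its values on $E$ are divisible by $p$, and it lies in $L^\vee$. Hence $(L,\Delta)=(L_T,\Delta_T)$ for a $p$-tower $T$ whose leaves are vertices of $\Delta^*$. As $S$ generates $L^\vee$, we have $g=g_\nu$ for some map $\nu:S\to\F_p$. By (\ref{type}) and Theorem \ref{tower}(ii), $\nu$ is bijective on each block. Thus $L\cap M=M_T$.

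To prove that $M\subset L$, consider
\[ \widehat L:=\{x\in L_\R:\ x_a\in\Z\text{ for all leaves }a\}. \]
The leaves lie in $N^{(2)}$, so $M\subset(N^{(2)})^\vee\subset\widehat L$. There are two cases.

\smallskip\noindent
\emph{Case 1: no block contains two parents.}
The equations of $L_T$, taken in order, show that all coordinates of any $x\in\widehat L$ are integers. So $M\subset\widehat L=L$, and $\widehat L/M$ has order $p$.

\smallskip\noindent
\emph{Case 2: some block contains two parents $a,b$.}
Then $k\ge3$, so $p=2$ and $k=4$. There are at most three parents in all. Hence no other block contains two parents, and one of $a,b$, say $a$, has a block of leaves attached to it. So $2x_a\in\Z$ for all $x\in\widehat L$. Let $e\in L$ be an edge vector of type $(a,b)$. Then $e/2\in\widehat L$, so $x-x_ae\in\widehat L$. The $a$-coordinate of this vector is $0$, and the argument of Case 1 shows that it lies in $L$. Therefore $\widehat L=L+\Z\,e/2$. If $M$ contained a vector $e/2+l$ with $l\in L$, then $e+2l$ would lie in $L\cap M=\ker g$, contrary to $g(e)\ne0$. So $M\subset L$, and $\widehat L/M$ is generated by $e/2$.

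\smallskip
In both cases $M=M_T$ and $\widehat L/M$ is cyclic. The subgroup $(N^{(2)})^\vee/M$ and its dual $N/N^{(2)}$ are then cyclic too. So $B(X)^*\cong\Lambda^2(N/N^{(2)})=0$.
\end{proof}

The second part of the theorem of Batyrev and Kreuzer is now a matter of counting towers.

\begin{coro}\label{main2}
The group $H^*(X,\Z)$ has torsion for exactly $32$ reflexive $4$-polytopes. For $16$ of them, $\pi_1(X)\cong\Z/p\Z$ and $B(X)=0$, where $p=5,3,2$ occurs $1,2,13$ times respectively. The other $16$ are their duals, and for these $\pi_1(X)=0$ and $B(X)\cong\Z/p\Z$.
\end{coro}

\begin{proof}
There is one $5$-tower with one block. There are two $3$-towers with two blocks, according as $c_2=0$ or not. Let $f_k$ be the number of $2$-towers with $k$ blocks, and let $t_k$ be the number of connected ones, i.e., those with exactly one block attached to $0$. A tower is a multiset of connected towers. A connected tower with $k$ blocks amounts to an unordered pair of towers, possibly empty, with $k-1$ blocks in total. So $t_1=f_1=t_2=1$, $f_2=2$, and
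\[ t_3=f_2+1=3,\qquad f_3=t_3+2=5,\qquad t_4=f_3+f_2=7. \]
The partitions $4$, $3+1$, $2+2$, $2+1+1$, $1+1+1+1$ give $f_4=7+3+1+1+1=13$.

By Theorem \ref{list}, exactly $16$ polytopes have $A(X)\ne0$, and all of them have $B(X)=0$. By Corollary \ref{main1}, the polytopes with $B(X)\ne0$ are exactly their duals, and these have $\pi_1(X)\cong A(X)^*=0$. In particular the two lists are disjoint.
\end{proof}

The table below shows the towers with their numbers in the list of \cite[Section 2]{BK}. For $p=2$ we write $S_i=\{a_i,b_i\}$. Eliminating the parents from the equations $\sum_{a\in S_i}a=p\,c_i$ gives the relations among the vertices of $\Delta^*$ printed there. Case 2 above consists of the numbers $4,9,15,16$.

\begin{center}
\medskip
\begin{tabular}{||c|c|c||c|c|c||}
\hline\hline
$n^\circ$&$p$&$c_1,\dots,c_k$&$n^\circ$&$p$&$c_1,\dots,c_k$\\\hline\hline
1&5&$0$&9&2&$0,a_1,b_1,0$\\\hline
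2&3&$0,0$&10&2&$0,a_1,a_2,0$\\\hline
3&3&$0,a\ \ (a\in S_1)$&11&2&$0,a_1,a_1,0$\\\hline
4&2&$0,a_1,a_2,b_2$&12&2&$0,a_1,0,a_3$\\\hline
5&2&$0,a_1,a_1,a_2$&13&2&$0,a_1,0,0$\\\hline
6&2&$0,a_1,a_1,a_1$&14&2&$0,0,0,0$\\\hline
7&2&$0,a_1,a_2,a_3$&15&2&$0,a_1,b_1,a_2$\\\hline
8&2&$0,a_1,a_2,a_2$&16&2&$0,a_1,a_1,b_1$\\\hline\hline
\end{tabular}
\medskip
\end{center}

\begin{rem}
The description of the Brauer group as discrete torsion in \cite[Section 4]{BK} also follows. For $\Delta=\Delta_T$, the group $G:=M/M^{(2)}$ is a quotient of $M/E\cong\F_p^3$ with $\Lambda^2G\cong\F_p$, so $G\cong\F_p^2$. The polytope $\Delta$ stays reflexive with respect to $M^{(2)}$. Pulling back along the $G$-covering $M^{(2)}\otimes\C^*\to M\otimes\C^*$, we see that $X^*$ is birational to the quotient of a Calabi-Yau hypersurface by $G$, and $B(X^*)\cong(\Lambda^2G)^*\cong H^2(G,U(1))$.
\end{rem}

We close with the $5$-tower as an example. Here $L_T$ is the lattice of vectors in $\Z^5$ with coordinate sum $0$, and $\Delta_T$ is the Newton polytope of the quintic. The sublattice $M_T$ consists of the Laurent monomials invariant under $\operatorname{diag}(1,\zeta,\zeta^2,\zeta^3,\zeta^4)$, so $X$ is a free quotient of a quintic by $\Z/5\Z$. The group $M_T/E\subset\F_5^5$ is the space of polynomial functions $\F_5\to\F_5$ of degree $\le2$, and every vertex represents the constant $-1$. So $G$ has the basis $z,z^2$, and up to sign the mirror isomorphism $B(X^*)^*\to\pi_1(X)$ is
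\[ z\wedge z^2\longmapsto1\wedge z\wedge z^2. \]

\end{document}
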